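\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cay}{Cay}

\title{Sparsest cut on low degree Abelian Cayley graphs\\ without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
d'Orsi, Jones, Ruotolo, Vadhan, and Zhang proved that uniform Sparsest Cut on a
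degree-$d$ Cayley graph of an Abelian group of order $n$ can be approximated
within $1+\eps$ in time $n^{O(1)}\cdot\exp\{(d/\eps)^{O(d)}\}$. Their proof goes
through random walks, eigenvalue multiplicities, the Cheeger and Buser
inequalities, and the rounding of a linear program.

We give a short proof that needs none of these. The algorithm divides the
vertices into $O(d^3/\eps)^d$ Voronoi cells, tries every union of cells, and
repairs each union by minimum cut computations. It succeeds because some
translate of a sparsest cut is almost a union of cells. The only outside fact
used is that minimum $s$--$t$ cuts can be found in polynomial time.
\end{abstract}

\section{Introduction}

The \textsc{sparsest cut} problem asks for the narrowest bottleneck of a graph.
Call a vertex set $Q$ a \emph{cut} if both $Q$ and its complement $\bar Q$ are
nonempty, and let $\partial Q$ be the multiset of edges between them.

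\begin{definition}[Sparsest Cut]\label{def:sc}
In a $d$-regular graph $G$ with $n\ge2$ vertices, a cut $Q$ has \emph{density}
\[
  \psi_G(Q)=\frac{|\partial Q|}{w(Q)},\qquad\text{where}\qquad
  w(Q)=\frac{d\,|Q|\,|\bar Q|}{n}.
\]
The least density of a cut is denoted $\psi(G)$, and a cut attaining it is a
\emph{sparsest cut}.
\end{definition}

On general graphs, $\psi(G)$ can be approximated within $O(\log n)$ by linear
programming \cite{LR99} and within $O(\sqrt{\log n})$ by semidefinite
programming \cite{ARV09}. For Cayley graphs of Abelian groups, Oveis Gharan and
Trevisan \cite{OT21} obtained a factor $O(\sqrt d)$, and Stamoulis \cite{Sta26}
recently bounded the semidefinite integrality gap in terms of the orders of the
generators. The following work is closest to ours.

\paragraph{The spectral approximation scheme.}
d'Orsi, Jones, Ruotolo, Vadhan, and Zhang \cite{DJRVZ25} reached a factor
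$1+\eps$ on Abelian Cayley graphs of low degree. Theirs is the only proof of this
result that we know. It has five parts:
\begin{enumerate}
\item a comparison of multinomial distributions, which shows that the collision
  probability of the lazy random walk decays slowly;
\item a bound, deduced from this, on the number of small Laplacian eigenvalues;
\item a random walk proof of Buser's inequality, which together with Cheeger's
  inequality places the sparse cuts near the corresponding eigenspace;
\item enumeration and thresholding of vectors in that eigenspace, which yields a
  set close to a sparsest cut;
\item the rounding of an augmented Leighton--Rao program, which turns that set
  into a nearly optimal cut.
\end{enumerate}
We keep their outer plan, also found in \cite{GS13}, of guessing a nearby set and
then improving it. None of the five parts is used.

\paragraph{Cut improvement.}
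Andersen and Lang \cite{AL08} improve the conductance of a given set by computing
minimum cuts in a network that penalizes deviation from it; see also
\cite{OZ14}. We use their network with equal penalties on the two sides. The
resulting objective is a graph version of the total variation model with $L^1$
fidelity \cite{CE05}.

\paragraph{Growth and isoperimetry.}
Several other ingredients are classical. Translations of a set are controlled by
its boundary in the isoperimetric arguments of \cite{Ald87,BS92,CS93}, and again
in \cite{OT21}. Volume doubling is related to diameter and expansion in
\cite{DS94,BT16}. Shifting a fixed partition is a standard device in
approximation schemes \cite{HM85}, and we choose our cells by the farthest-point
rule of Gonzalez \cite{Gon85}. Our contribution is to combine these ideas into a
direct proof. The versions we need are all proved below.

\subsection{Results}

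\subsubsection{Cut Improvement}

The first step works in any graph. Write $\vol(Q)$ for the sum of the degrees in
$Q$, and extend Definition~\ref{def:sc} to irregular graphs by setting
$w(Q)=\vol(Q)\vol(\bar Q)/\vol(G)$.

\begin{theorem}\label{thm:improve}
Given a connected graph $G$, a vertex set $A$, and $0<\delta<1/2$, one can find
with at most $\vol(G)^2$ minimum $s$--$t$ cut computations a cut $\hat Q$ such
that
\[
  \psi_G(\hat Q)\le\frac{\psi_G(Q^*)}{1-2\delta}
  \qquad\text{for every cut $Q^*$ with }\vol(A\sd Q^*)<\delta\,w(Q^*).
\]
\end{theorem}

The loss is $1+O(\delta)$, where \cite[Theorem 1.5]{DJRVZ25} has
$1+O(\delta^{1/3})$.

\subsubsection{Abelian Cayley Graphs}

\begin{definition}[Abelian Cayley Graph]
Let $\Gamma$ be a finite Abelian group, and let $S=\{s_1,\dots,s_d\}$ be a
multiset of its elements with $S=-S$. The $d$-regular graph $\Cay(\Gamma,S)$ has
vertex set $\Gamma$ and joins $x$ to $y$ once for each $i$ with $y=x+s_i$.
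\end{definition}

Our main result is a new proof of \cite[Theorem 1.9]{DJRVZ25}.

\begin{theorem}\label{thm:main}
Let $G=\Cay(\Gamma,S)$ with $\Gamma$ Abelian, $|\Gamma|=n\ge2$ and $|S|=d$, and
let $0<\eps\le1$. A deterministic algorithm finds a cut $Q$ with $|Q|\le n/2$ and
$\psi_G(Q)\le(1+\eps)\,\psi(G)$ in time
\[
  n^{O(1)}\cdot\exp\{O(d^3/\eps)^d\}
  \;\le\; n^{O(1)}\cdot\exp\{(d/\eps)^{O(d)}\}.
\]
The algorithm is given only the graph and $\eps$, and not the group structure.
\end{theorem}

Besides Theorem~\ref{thm:improve}, the proof uses two statements. The first says
that few vertices can be mutually far apart on the scale $1/\psi(G)$.

\begin{theorem}\label{thm:packing}
Let $G$ be a connected Abelian Cayley graph of degree $d$, and let $k\ge1$ be an
integer. Among any $k^d+1$ vertices, some two are at distance at most
$32d^2/(k\,\psi(G))$.
\end{theorem}

The second says that a set with small boundary, suitably translated, is almost a
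union of cells in any given partition into cells of small radius.

\begin{theorem}\label{thm:translate}
Let $G=\Cay(\Gamma,S)$ with $\Gamma$ Abelian, and let $\pi:\Gamma\to\Gamma$ move
each vertex by distance at most $r$. Every $Q\subseteq\Gamma$ has a translate
$Q'=Q+t$ with
\[
  |Q'\sd\pi^{-1}(Q')|\le 2r\,|\partial Q|.
\]
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:tech} explains the idea and Section~\ref{sec:prelim} fixes
conventions. Sections~\ref{sec:improve}, \ref{sec:packing} and~\ref{sec:cuts}
prove Theorems~\ref{thm:improve}, \ref{thm:packing} and~\ref{thm:translate}, and
Section~\ref{sec:alg} deduces Theorem~\ref{thm:main}. The appendix, which the
proof does not use, treats three companion results of \cite{DJRVZ25}.

\section{Techniques}\label{sec:tech}

Write $\psi=\psi(G)$.

\paragraph{Guessing a nearby set (Theorem~\ref{thm:translate}).}
Choose some centers, send each vertex to its nearest center, and guess on which
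side of a sparsest cut each center lies. For one fixed sparsest cut this may
mislabel many vertices, since the centers may be atypical. But every translate of
a sparsest cut is a sparsest cut, and a random translate rarely separates two
nearby vertices. Cells of radius about $\eps/(d\psi)$ therefore suffice.

\paragraph{Counting the cells (Theorem~\ref{thm:packing}).}
Consider the sums $\sum_i c_is_i$ with all $|c_i|\le j$. Doubling $j$ multiplies
their number by at most $2^d$. Expansion forces their number to double every
$O(1/\psi)$ steps, until they fill half of the group. So they fill it by the time
$j=O(d/\psi)$, and $O(d^3/\eps)^d$ cells are enough. The value of $\psi$ cancels.

\paragraph{Repairing the guess (Theorem~\ref{thm:improve}).}
A union of cells $A$ may have a large boundary. For $Q$ near $A$, however, the
denominator $w(Q)$ is nearly fixed. We can thus minimize $|\partial Q|$ plus a
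penalty for straying from $A$, which is a minimum cut problem.

\section{Preliminaries}\label{sec:prelim}

Graphs have at least two vertices and may have loops and parallel edges. Distance
means shortest-path distance. In $\Cay(\Gamma,S)$ we have $\vol(Q)=d|Q|$, and
$|\partial Q|$ counts the pairs $(x,i)$ with $x\in Q$ and $x+s_i\notin Q$.
Translations are automorphisms, so they preserve $|\partial Q|$ and $w(Q)$.

\begin{fact}\label{fact}
\textup{(i)} For all vertex sets $Q,Q'$ we have
$|w(Q)-w(Q')|\le\vol(Q\sd Q')$.

\textup{(ii)} In a $d$-regular graph, $w(Q)\ge d|Q|/2$ whenever $|Q|\le n/2$, and
$\psi(G)\le2$.
\end{fact}

\begin{proof}
The function $z(1-z/\vol(G))$ is $1$-Lipschitz on $[0,\vol(G)]$, which gives (i).
The first claim of (ii) is immediate, and the second follows by applying it to a
single vertex.
\end{proof}

\section{Cut Improvement algorithm}\label{sec:improve}

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
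Fix a cut $Q^*$ with $\vol(A\sd Q^*)<\delta\,w(Q^*)$, and put
$\alpha=\psi_G(Q^*)/(1-2\delta)>0$. Let $Q$ minimize
\begin{equation}\label{eq:objective}
  |\partial Q|+\alpha\vol(Q\sd A)
\end{equation}
over all vertex sets. This takes one minimum cut computation. Give the edges of
$G$ capacity $1$, and add an edge of capacity $\alpha\deg(v)$ from a source to
each $v\in A$ and from each $v\notin A$ to a sink. Placing $Q$ on the source side
then costs exactly \eqref{eq:objective}.

Minimality and Fact~\ref{fact}(i) give, respectively,
\begin{align*}
  |\partial Q|-|\partial Q^*|&\le\alpha\vol(Q^*\sd A)-\alpha\vol(Q\sd A),\\
  \alpha\,w(Q^*)-\alpha\,w(Q)&\le\alpha\vol(Q^*\sd A)+\alpha\vol(Q\sd A).
\end{align*}
Adding them,
\[
  |\partial Q|-\alpha\,w(Q)
  \;<\;|\partial Q^*|-\alpha(1-2\delta)\,w(Q^*)\;=\;0.
\]
Hence $w(Q)>0$, so $Q$ is a cut, and $\psi_G(Q)<\alpha$.

The algorithm does not know $\alpha$, but $\alpha$ is determined by the integers
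$|\partial Q^*|$ and $\vol(Q^*)$, which lie in $\{1,\dots,\vol(G)-1\}$. It tries
all such pairs and returns the least dense cut obtained, or an arbitrary cut if
it obtains none.
\end{proof}

\section{The packing number of Abelian Cayley graphs}\label{sec:packing}

Let $G=\Cay(\Gamma,S)$ be connected, so that $0<\psi=\psi(G)\le2$. Define
\[
  P_j=\Bigl\{\sum_{i=1}^d c_is_i\;:\;c_i\in\Z,\ |c_i|\le j\Bigr\},
  \qquad m=\lfloor 2d/\psi\rfloor+1\le 4d/\psi .
\]

\begin{lemma}\label{lem:box}
$P_{4m}=\Gamma$.
\end{lemma}

\begin{proof}
Each integer in $[-2m,2m]$ is $\pm m$ plus an integer in $[-m,m]$. Thus $P_{2m}$
is covered by $2^d$ translates of $P_m$, and
\begin{equation}\label{eq:doubling}
  |P_{2m}|\le2^d\,|P_m|.
\end{equation}
If $|P_j|\le n/2$, then at least $\psi d|P_j|/2$ edges leave $P_j$, by
Fact~\ref{fact}(ii). They all end in $P_{j+1}\setminus P_j$, and each vertex there
receives at most $d$ of them. Since $1+x\ge2^x$ on $[0,1]$,
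\[
  |P_{j+1}|\ge(1+\psi/2)\,|P_j|\ge2^{\psi/2}\,|P_j|.
\]
So $|P_{2m}|\le n/2$ would give $|P_{2m}|\ge2^{m\psi/2}|P_m|>2^d|P_m|$, contrary
to \eqref{eq:doubling}. Therefore $|P_{2m}|>n/2$. For every $x\in\Gamma$ the sets
$P_{2m}$ and $x-P_{2m}$ must then meet, so $x\in P_{2m}+P_{2m}\subseteq P_{4m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
By Lemma~\ref{lem:box}, each vertex has a coefficient vector in $[-4m,4m]^d$.
Divide this cube into $k^d$ cubes of side $8m/k$. Among $k^d+1$ vertices, two have
coefficient vectors $c,c'$ in the same small cube. Their distance in $G$ is at
most $\sum_i|c_i-c_i'|\le 8md/k\le32d^2/(k\psi)$.
\end{proof}

\section{The sparse cuts of Abelian Cayley graphs}\label{sec:cuts}

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
Choose $t\in\Gamma$ uniformly and let $Q'=Q+t$. For $y\in\Gamma$ and $s\in S$, the
vertex $y-t$ is uniform, so
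\[
  \Pr[\,y\in Q',\ y+s\notin Q'\,]
  =\frac{|\{x\in Q: x+s\notin Q\}|}{n}\le\frac{|\partial Q|}{n}.
\]
Counting both orientations, each edge lies in $\partial Q'$ with probability at
most $2|\partial Q|/n$. A vertex $x$ lies in $Q'\sd\pi^{-1}(Q')$ exactly when $Q'$
separates $x$ from $\pi(x)$. Then $\partial Q'$ contains one of the at most $r$
edges of a fixed shortest path from $x$ to $\pi(x)$, which has probability at most
$2r|\partial Q|/n$. Summing over $x$, the expected size of $Q'\sd\pi^{-1}(Q')$ is
at most $2r|\partial Q|$, so some $t$ achieves this bound.
\end{proof}

\subsection{Cell enumeration for Sparsest Cut}\label{sec:alg}

If $G$ is disconnected, a smallest component is an optimal answer, so assume that
$G$ is connected. Decreasing $\eps$ by at most a factor $2$, assume also that
$1/\eps$ is an integer.

\begin{algorithm}\label{alg}
Let $k=257d^3/\eps$ and $K=\min\{n,k^d\}$.
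\begin{enumerate}
\item Start with any vertex, and repeatedly add a vertex farthest from those
  already chosen, until the chosen set $T$ has $K$ elements. Let $\pi(x)$ be a
  vertex of $T$ nearest to $x$.
\item For every $X\subseteq T$, apply Theorem~\ref{thm:improve} to
  $A=\pi^{-1}(X)$ with $\delta=\eps/4$.
\item Output the smaller side of the least dense cut found.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be a vertex farthest from $T$, at distance $r$. We claim that
\begin{equation}\label{eq:radius}
  r\le\frac{32d^2}{k\,\psi(G)}.
\end{equation}
If $K=n$, then $r=0$. Otherwise, $x$ was available at every step of the greedy
choice, so each vertex added to $T$ was at distance at least $r$ from the earlier
ones. The $k^d+1$ vertices of $T\cup\{x\}$ are thus pairwise at distance at least
$r$, and Theorem~\ref{thm:packing} gives \eqref{eq:radius}.

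Apply Theorem~\ref{thm:translate} to a sparsest cut. The resulting translate $Q^*$
is again a sparsest cut. The set $A=\pi^{-1}(Q^*)=\pi^{-1}(Q^*\cap T)$ is tried in
step 2, and
\[
  \vol(A\sd Q^*)\le2rd\,|\partial Q^*|=2rd\,\psi(G)\,w(Q^*)
  \le\frac{64d^3}{k}\,w(Q^*)<\frac{\eps}{4}\,w(Q^*).
\]
By Theorem~\ref{thm:improve}, the output has density at most
$\psi(G)/(1-\eps/2)\le(1+\eps)\,\psi(G)$.

Step 1 is carried out by breadth-first search. Step 2 makes at most
$2^{k^d}(nd)^2$ minimum cut computations on $n+2$ vertices, with rational
capacities of $O(\log(nd/\eps))$ bits. The total time is
$n^{O(1)}\cdot\exp\{O(d^3/\eps)^d\}$.
\end{proof}

\appendix
\section{Companion results}

Three other results highlighted in \cite{DJRVZ25} also have short proofs. They
play no part in Theorem~\ref{thm:main}. We do not reprove the remaining results of
that paper.

\subsection{A net for all sparse cuts}

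\begin{proposition}
Let $G$ be a connected Abelian Cayley graph of degree $d$, let $c\ge1$, and let
$0<\eps\le1$. There is a family of $\exp\{O(cd^3/\eps)^d\}$ vertex sets such that
every cut $Q$ with $\psi_G(Q)\le c\,\psi(G)$ has $\vol(Q\sd B)\le\eps\,w(Q)$ for
some member $B$.
\end{proposition}

\begin{proof}
Define $T,\pi,r$ as in Section~\ref{sec:alg}, with $k=\lceil128cd^3/\eps\rceil$.
Take the sets $\pi^{-1}(X)-u$ for $X\subseteq T$ and $u\in T$. Given $Q$,
Theorem~\ref{thm:translate} provides $t$ and $X$ with
$|(Q+t)\sd\pi^{-1}(X)|\le2r|\partial Q|$. Translating by one generator changes at
most $2|\partial Q|$ elements, so $|(Q+t)\sd(Q+\pi(t))|\le2r|\partial Q|$. By
\eqref{eq:radius}, the set $B=\pi^{-1}(X)-\pi(t)$ satisfies
$\vol(Q\sd B)\le4rd\,|\partial Q|\le\eps\,w(Q)$.
\end{proof}

\subsection{Graphs of small solution dimension}

For a cut $Q$ in a connected graph, define the unit vector $y^Q\in\R^n$ by
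\[
  y^Q_i=\sqrt{\deg(i)/w(Q)}\,\bigl(\mathbf 1_Q(i)-\vol(Q)/\vol(G)\bigr).
\]
The next statement gives \cite[Theorem 1.7]{DJRVZ25} when $\eta=\eps^3$ and $U$ is
a low Laplacian eigenspace. The enumeration is theirs; only the improvement step
changes.

\begin{proposition}
Let $0<\eta\le1/27$, and suppose we are given a subspace $U\subseteq\R^n$ within
distance $\sqrt\eta$ of $y^{Q^*}$. Then $(n+1)\cdot O(1/\sqrt\eta)^{\dim U}$ calls
to Theorem~\ref{thm:improve} find a cut of density at most
$\psi_G(Q^*)/(1-20\eta)$.
\end{proposition}

\begin{proof}
The unit ball of $U$ has a $(\sqrt\eta/2)$-net of size $O(1/\sqrt\eta)^{\dim U}$.
For each $v$ in the net, apply Theorem~\ref{thm:improve} with $\delta=10\eta$ to
every threshold set of the numbers $v_i/\sqrt{\deg(i)}$. Write $y=y^{Q^*}$. Some
$v$ has $\|v-y\|^2\le9\eta/4$. The numbers $y_i/\sqrt{\deg(i)}$ take two values,
$1/\sqrt{w(Q^*)}$ apart; let $A$ be the threshold set of $v$ at their midpoint.
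Each $i\in A\sd Q^*$ contributes at least $\deg(i)/(4w(Q^*))$ to $\|v-y\|^2$.
Hence $\vol(A\sd Q^*)\le9\eta\,w(Q^*)<\delta\,w(Q^*)$.
\end{proof}

\subsection{Eigenvalue multiplicity}

The bound $2^{O(d)}$ on the multiplicity of the second normalized Laplacian
eigenvalue $\lambda_2$ is the case $\tau=\lambda_2$ of the next statement. The
proof is the usual kissing number argument for flat tori, and we claim no novelty
for it. These multiplicities are also the subject of \cite{Sin}, with which we
have not compared it.

\begin{proposition}
A connected Abelian Cayley graph of degree $d$ has at most
$(1+2\sqrt{\tau/\lambda_2})^d$ normalized Laplacian eigenvalues in $[0,\tau]$,
counted with multiplicity.
\end{proposition}

\begin{proof}
The characters $\chi$ of $\Gamma$ form an eigenbasis, with eigenvalues
$\lambda(\chi)=\frac1{2d}\sum_i|1-\chi(s_i)|^2$. Since
$\chi(-s)=\overline{\chi(s)}$, the points
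$\theta(\chi)=(\chi(s_i))_{i}/\sqrt{2d}$ lie in a real subspace of $\mathbb C^d$
of dimension at most $d$. They satisfy
$\|\theta(\chi)-\theta(\chi')\|^2=\lambda(\chi\overline{\chi'})$, which is at
least $\lambda_2$ when $\chi\ne\chi'$. So the open balls of radius
$\sqrt{\lambda_2}/2$ about the points with $\lambda(\chi)\le\tau$ are disjoint,
and they lie in the ball of radius $\sqrt\tau+\sqrt{\lambda_2}/2$ about
$\theta(1)$. Comparing volumes in that subspace gives the bound.
\end{proof}

\end{document}
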